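\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

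\begin{document}

\title[Null fields of finite energy]{The structure of null electromagnetic fields of finite energy and Seifert fibrations by Poynting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electric and magnetic lines of a null solution to Maxwell's equations never change their topology. The knotted null solutions of finite energy constructed so far are built on the Hopf fibration, and they come from holomorphic functions on the ball of $\CC^2$. In this article we describe all the $C^1$ null solutions of finite energy. We prove that each of them has a single helicity, and that up to a reflection it is the boundary value of a holomorphic $2$-form on a spacelike complex surface in twistor space. Conversely, every such form with a finite Hardy norm yields a null solution. For regular data we deduce that, away from the zeros of the field, the electric and magnetic lines are Legendrian for a tight contact structure and Bateman variables exist globally. The surface is a plane only for the fields of Hopf type, and there is an infinite-dimensional family of other surfaces. Finally, we realize every Seifert fibration of the $3$-sphere by the initial Poynting lines of a non-vanishing null field with an arbitrary link among its closed field lines. This solves a problem posed by Bode.
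\end{abstract}
\maketitle

\section{Introduction}

In terms of the Riemann--Silberstein vector $F=E+\I B$, Maxwell's equations in vacuum read
\begin{equation}\label{eq:max}
\I\,\partial_tF=\curl F\,,\qquad \Div F=0\,,\qquad (x,t)\in\RR^{3+1}\,.
\end{equation}
The energy density is $W:=\frac12|F|^2$. The solutions of finite energy are the fields $F(t)=e^{-\I t\curl}F_0$ with $F_0\in L^2(\RR^3,\CC^3)$ divergence-free. By finite speed of propagation, they include all the $C^1$ solutions with square integrable initial datum.

In this paper a \emph{null field} is a solution of finite energy, not identically zero, such that $F\cdot F=0$ for all times. The dot is complex bilinear, so the condition says that $E\cdot B=0$ and $|E|=|B|$. On the set where $F\neq0$, the normalized Poynting field $n:=E\times B/W$ has unit length. If $F$ is smooth, the flow of $n$ carries the electric and magnetic lines along~\cite{Irvine,KPSI}. Hence any knots that these lines form at $t=0$ last forever.

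\subsection{Null fields and Bateman variables}
The null condition is nonlinear and overdetermined. Bateman~\cite{Bateman} observed that if two complex functions satisfy
\begin{equation}\label{eq:bat}
\nabla\alpha\times\nabla\beta=\I(\partial_t\alpha\nabla\beta-\partial_t\beta\nabla\alpha)\,,
\end{equation}
then $F=h(\alpha,\beta)\nabla\alpha\times\nabla\beta$ solves~\eqref{eq:max} and $F\cdot F=0$, for any holomorphic~$h$. Such a pair is called a pair of \emph{Bateman variables}. The basic example is
\begin{equation}\label{eq:hopf}
\alpha_0=\frac{|x|^2-t^2-1+2\I x_3}{|x|^2-(t-\I)^2}\,,\qquad \beta_0=\frac{2(x_1-\I x_2)}{|x|^2-(t-\I)^2}\,.
\end{equation}
We say that a null field is \emph{of Hopf type} if, up to Poincar\'e transformations and dilations, it comes from $(\alpha_0,\beta_0)$ and a holomorphic function $h$ on the unit ball of $\CC^2$. This class contains Ra\~nada's Hopfion~\cite{Ranada}, the torus knot fields of~\cite{KBPI}, and the fields with arbitrary links of~\cite{Bode,BPS}. In all these examples the Poynting lines at $t=0$ are the fibers of the Hopf fibration.

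The local theory of the null condition is classical. The rays of a null solution form a shear-free congruence~\cite{Robinson}. Analytic shear-free congruences are locally described by complex surfaces in $\CC\PP^3$ (Kerr's theorem~\cite{PR}), and analytic null solutions have local Bateman variables~\cite{Hogan}. Smooth congruences were studied in~\cite{HS}, and the analytic initial data that stay null were characterized in~\cite{KPSI}.

These results do not say which local solutions extend to the whole of spacetime with finite energy. Indeed, the known recipes produce singularities in general~\cite[Section~4]{KPSI}. Kumar and Lechtenfeld~\cite{KL} described the null fields inside each finite-dimensional space of $\Sph^3$-harmonics of fixed spin. To our knowledge there is no description of all null fields, and no knotted example beyond the Hopf type has been given. In particular, Bode~\cite[Section~5]{Bode} posed the problem of constructing knotted null fields whose Poynting fields give other Seifert fibrations. Our aim is to settle both questions.

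\subsection{From the $3$-sphere to spacelike surfaces}\label{SS.surf}
Our starting point is the correspondence developed by Bode and Peralta-Salas~\cite{Bode,BPS}. They showed that the electric and magnetic parts of a field of Hopf type are a pair of volume preserving Legendrian fields on $\Sph^3$, and that the divergence equations for such a pair are the tangential Cauchy--Riemann equations. In other words, the flux form of $F$ is the boundary value of a holomorphic $2$-form on the ball. Knots are then inserted by holomorphic interpolation along Legendrian curves. We shall see that this picture is valid for all null fields, provided that the ball is replaced by a complex surface that depends on the field.

To describe these surfaces we use Penrose's twistors~\cite{PR}. We write the points of $\CC^4$ as $Z=(\omega,\pi)$, with $\omega,\pi\in\CC^2$, and we consider the Hermitian form of signature $(2,2)$
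\[
\lan Z,Z'\ran:=\frac1{2\I}\big(\pi'^\dagger\omega-\omega'^\dagger\pi\big)\,.
\]
Let $\PP^+\subset\CC\PP^3$ be the set where $\lan Z,Z\ran>0$, and define $\tau:\PP^+\to(0,\infty)$ by $\tau(Z):=\lan Z,Z\ran/|\pi|^2$. We do not distinguish a point of $\CC\PP^3$ from a vector representing it.

\begin{definition}
A \emph{spacelike surface} is a connected complex surface $S$, embedded as a closed submanifold of $\PP^+$, all of whose tangent planes are of the form $N^\perp$ with $\lan N,N\ran>0$. The \emph{energy} of a holomorphic $2$-form $\Omega$ on $S$ is
\begin{equation}\label{eq:energy}
\cE(\Omega):=\sup_{s>0}\frac1{4s}\int_{S\cap\{\tau<s\}}\Omega\wedge\overline\Omega\,.
\end{equation}
\end{definition}

The name refers to the indefinite K\"ahler metric of $\PP^+$, which is positive definite on $S$. The points of the tube
\[
\cT:=\{(x,t)\in\CC^{3+1}:\Im t<-|\Im x|\}
\]
parametrize the projective lines contained in $\PP^+$. We shall prove that a spacelike surface meets each of these lines exactly once, so it defines a holomorphic map $\kappa:\cT\to S$. The pullback $\kappa^*\Omega$ is then an electromagnetic $2$-form on $\cT$, and we can take its boundary value on $\RR^{3+1}$.

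\subsection{Statements of the theorems}
Set $\Lambda:=(-\Delta)^{1/2}$. A solution of finite energy splits uniquely as $F=F^++F^-$, where $\curl F^\pm=\pm\Lambda F^\pm$. The two summands are the two circular polarizations of light. We say that $F$ has \emph{positive helicity} if $F^-=0$ and \emph{negative helicity} if $F^+=0$. The reflection
\begin{equation}\label{eq:refl}
F(x,t)\longmapsto\overline{F(-x,t)}
\end{equation}
preserves null fields and exchanges the two cases. Our first theorem shows that the polarizations cannot coexist in a null field.

\begin{theorem}\label{T.hel}
Every null field of class $C^1$ has either positive or negative helicity.
\end{theorem}

Recall that the helicity $\int B\cdot\curl^{-1}B\,dx$ measures the average linking of the magnetic lines. We define it through Plancherel's formula and allow it to be infinite. It follows that null light is always linked.

\begin{corollary}\label{C.hel}
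The electric and magnetic helicities of a $C^1$ null field are nonzero and have the same sign. Moreover, the field does not vanish on any open subset of $\RR^3$ at any time.
\end{corollary}

The next result is the classification. It assumes no regularity. By Theorem~\ref{T.hel}, it covers all the $C^1$ null fields up to the reflection~\eqref{eq:refl}.

\begin{theorem}\label{T.class}
Taking the boundary value of $\kappa^*\Omega$ defines a bijection between:
\begin{enumerate}
\item the pairs $(S,\Omega)$, where $S$ is a spacelike surface and $\Omega\not\equiv0$ is a holomorphic $2$-form on $S$ with $\cE(\Omega)<\infty$;
\item the null fields of positive helicity.
\end{enumerate}
The energy of the field is $\cE(\Omega)$, and the sum of its electric and magnetic helicities is $\int_S\Omega\wedge\overline\Omega$. The surface $S$ is Stein and diffeomorphic to $\RR^4$, and $\Omega=d\alpha\wedge d\beta$ for two holomorphic functions on $S$.
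\end{theorem}

For regular data we can go back to real spacetime. We find that the two main features of the fields of Hopf type are shared by all null fields.

\begin{theorem}\label{T.contact}
Let $F$ be a null field with $F_0\in H^m(\RR^3)$ for all $m$, and let $U:=\{F\neq0\}\subset\RR^{3+1}$.
\begin{enumerate}
\item On $U$, the function $n\cdot\curl n$ has no zeros and has the sign of the helicity. At each time, $E$ and $B$ span a tight contact structure on the corresponding slice of $U$.
\item There are smooth Bateman variables $(\alpha,\beta)$, defined on the whole of $U$, such that $F=\nabla\alpha\times\nabla\beta$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $F$ has no zeros, Eliashberg's theorem~\cite{El} identifies this contact structure with the standard one on $\RR^3$. Hence every closed field line is a Legendrian knot that satisfies Bennequin's inequality. Its rotation number is zero, because $E$ and $B$ trivialize the contact planes. For the Hopf type this last restriction was found in~\cite[Theorem~1.2]{BPS}. Part (2) uses that spacetime is flat: Curry's counterexample to Trautman's conjecture~\cite{Curry} yields smooth null solutions on curved spacetimes that are not of the form $d\alpha\wedge d\beta$ even locally.
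\end{remark}

Next we solve Bode's problem. We identify $\RR^3\cup\{\infty\}$ with $\Sph^3\subset\CC^2$ by means of $(\alpha_0,\beta_0)|_{t=0}$. Given coprime integers $p\neq0$ and $q\geq1$, let $\cS_{p,q}$ be the foliation of $\Sph^3$ by the circles $\vartheta\mapsto(z_1e^{\I p\vartheta},z_2e^{\I q\vartheta})$. Up to diffeomorphism, these are all the Seifert fibrations of $\Sph^3$.

\begin{theorem}\label{T.seifert}
For each $(p,q)$ there are explicit algebraic Bateman variables $(\alpha,\beta)$, real-analytic on $\RR^{3+1}$, with the following property. Given a link $L\subset\RR^3$ and a splitting of its components into two sets $L_E$ and $L_B$, there is a holomorphic function $h$ such that:
\begin{enumerate}
\item $F=h(\alpha,\beta)\nabla\alpha\times\nabla\beta$ is a real-analytic null field without zeros;
\item its Poynting field at $t=0$ is tangent to $\cS_{p,q}$;
\item at each time there is an isotopic copy of $L$ in which $L_E$ consists of closed electric lines and $L_B$ of closed magnetic lines.
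\end{enumerate}
\end{theorem}

Finally, we locate the fields of Hopf type within the classification.

\begin{proposition}\label{P.hopf}
For a null field of positive helicity the following conditions are equivalent: it is of Hopf type; its direction $[F]:\cT\dashrightarrow\CC\PP^2$ is a rational map; its surface $S$ lies in a plane. On the other hand, there is an infinite-dimensional family of non-planar spacelike surfaces, each of which carries real-analytic null fields without zeros.
\end{proposition}

\subsection{Organization of the paper}
Section~\ref{S.back} fixes the notation and recalls some elementary facts about twistors and waves. Theorem~\ref{T.hel} is proved in Section~\ref{S.hel}, and Theorem~\ref{T.class} in Section~\ref{S.class}. In Section~\ref{S.contact} we study the boundary of the surface $S$ and prove Theorem~\ref{T.contact}. The new Bateman variables are constructed in Section~\ref{S.seifert}, which contains the proof of Theorem~\ref{T.seifert}. We conclude in Section~\ref{S.final} with the proof of Proposition~\ref{P.hopf} and some comments on the scope of the results.

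\section{Null fields, twistors and the tube}\label{S.back}

The material on twistors in this section is standard~\cite{PR}. We represent a real or complex point of spacetime by the matrix
\[
X=x\cdot\sigma-t=\begin{pmatrix}x_3-t&x_1-\I x_2\\x_1+\I x_2&-x_3-t\end{pmatrix},
\]
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices and scalars stand for multiples of the identity. Then $\cT$ is the convex set where $\Im X:=(X-X^\dagger)/2\I$ is positive definite. To a field $F$ we attach the $2$-form
\begin{equation}\label{eq:form}
\cF:=F_1\,dx_2\wedge dx_3+F_2\,dx_3\wedge dx_1+F_3\,dx_1\wedge dx_2-\I\,dt\wedge(F\cdot dx)\,.
\end{equation}
Maxwell's equations are equivalent to $d\cF=0$. Equation~\eqref{eq:bat} says that $d\alpha\wedge d\beta$ has the form~\eqref{eq:form}.

Every nonzero vector with $F\cdot F=0$ is a multiple of
\[
m(\pi):=\big(\I(\pi_2^2-\pi_1^2),\ \pi_1^2+\pi_2^2,\ 2\I\pi_1\pi_2\big)
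\]
for a unique $[\pi]\in\CC\PP^1$, which depends holomorphically on $F$. If $F=\varphi\, m(\pi)$, a direct computation gives
\begin{equation}\label{eq:theta}
\cF=\varphi\,\theta_1\wedge\theta_2\,,\qquad \theta:=(dX)\pi\,,\qquad n=\frac{\pi^\dagger\sigma\pi}{|\pi|^2}\,.
\end{equation}
Thus the kernel of $\cF$ consists of the matrices that annihilate $\pi$. Rotations act by $X\mapsto gXg^\dagger$ and $(\omega,\pi)\mapsto(g\omega,g\pi)$, with $g\in SU(2)$. They preserve all these objects, so at any given point we may assume that $\pi=(1,0)$.

The line $\ell_X:=\{[X\pi,\pi]\}\subset\CC\PP^3$ lies in $\PP^+$ if and only if $X\in\cT$. Every line in $\PP^+$ is of this form, and we call these lines \emph{positive}. For $Z=(\omega,\pi)\in\PP^+$, the set
\[
A_Z:=\{X\in\cT:Z\in\ell_X\}=\{X\in\cT:X\pi=\omega\}
\]
is a convex open subset of an affine $2$-plane. We shall also use the half-space
\[
\HH:=\{x\cdot\sigma+\I s:\ x\in\RR^3,\ s>0\}\subset\cT\,,
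\]
on which $t=-\I s$. It is totally real of maximal dimension, so a holomorphic function on $\cT$ that vanishes on $\HH$ is zero. Since $\det(x\cdot\sigma+\I s)=-|x|^2-s^2$, each $Z\in\PP^+$ lies on exactly one line $\ell_X$ with $X\in\HH$, and then $s=\tau(Z)$. These lines are the fibers of a smooth fibration $\PP^+\to\HH$.

Let us say that $e^{\mp\I t\Lambda}f$, with $f\in L^2(\RR^3)$, is a wave \emph{of type} $\pm$. Complex conjugation exchanges the types, and the components of $F^\pm$ are of type $\pm$. The Fourier integral shows that a wave of type $+$ extends holomorphically to $\cT$.

\begin{lemma}\label{L.prod}
Let $u,v$ be two such waves and $k\in\RR^3\setminus\{0\}$. The spatial Fourier transform of $uv$ has the form $\widehat{uv}(k,t)=\int e^{-\I t\nu}d\mu(\nu)$ for a finite complex measure $\mu$. This measure is concentrated on
\[
(|k|,\infty)\,,\qquad(-|k|,|k|)\,,\qquad(-\infty,-|k|)\,,
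\]
according to whether the types are both $+$, different, or both $-$. Moreover, if a finite sum of products of two waves of type $+$ vanishes on $\RR^{3+1}$, then it vanishes on $\cT$.
\end{lemma}
\begin{proof}
Let $f,g$ be the data of $u,v$. Up to a constant, $\mu$ is the image of the finite measure $\hat f(l)\hat g(k-l)\,dl$ under the map $l\mapsto\pm|l|\pm|k-l|$. The first claim follows from the triangle inequality, which is strict off the null set $\RR k$. If both types are $+$, the formula for $\widehat{uv}$ remains valid for $\Im t<0$. When the sum vanishes for real $t$, the sum of the corresponding measures is zero. Hence the sum of products vanishes on $\HH$, and therefore on $\cT$.
\end{proof}

\section{Null fields have a single helicity: proof of Theorem~\ref{T.hel}}\label{S.hel}

The idea is to compare two descriptions of the energy density. It is transported along straight lines at unit speed, so its spectrum lies outside the light cone. However, the interference between the two polarizations has its spectrum inside the cone.

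Let $F$ be a $C^1$ null field and $U=\{F\neq0\}$. On $U$ the stress tensor of a null field is $Wn\otimes n$. The conservation of energy and momentum then takes the form of the pressureless Euler equations (see~\cite[Section~2]{KPSI}):
\[
\partial_tW+\Div(Wn)=0\,,\qquad \partial_tn+(n\cdot\nabla)n=0\,.
\]
Take $(x,t_0)\in U$. As long as it stays in $U$, the trajectory of $n$ through this point is the line $x(t)=x+(t-t_0)n(x,t_0)$, and Liouville's formula gives
\[
W(x(t),t)\,\det\big(1+(t-t_0)\nabla n(x,t_0)\big)=W(x,t_0)\,.
\]
The determinant is a polynomial in $t$, so $W(x(t),t)$ cannot tend to zero in finite time. The line therefore stays in $U$ for all $t\in\RR$. We infer that $x\mapsto x+tn(x,0)$ is a $C^1$ diffeomorphism between the slices of $U$ at times $0$ and $t$, and that it maps $W(x,0)\,dx$ to $W(x,t)\,dx$. Accordingly,
\[
\widehat W(k,t)=\int_{\{F_0\neq0\}}e^{-\I t\,k\cdot n(x,0)}e^{-\I k\cdot x}\,W(x,0)\,dx\,.
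\]
As a function of $t$, this is the Fourier transform of a measure supported in $[-|k|,|k|]$.

On the other hand,
\[
2W=F^+\cdot\overline{F^+}+F^-\cdot\overline{F^-}+F^+\cdot\overline{F^-}+\overline{F^+}\cdot F^-\,.
\]
By Lemma~\ref{L.prod}, the measure of the third term is the restriction of the total measure to $(|k|,\infty)$. It must then be zero, so
\begin{equation}\label{eq:orth1}
F^+\cdot\overline{F^-}=0\,.
\end{equation}
In the same way, the three terms of $0=F\cdot F=F^+\cdot F^++2F^+\cdot F^-+F^-\cdot F^-$ have mutually singular measures. Hence
\begin{equation}\label{eq:orth2}
F^+\cdot F^+=F^+\cdot F^-=F^-\cdot F^-=0\,.
\end{equation}

Consider a point where~\eqref{eq:orth1} and~\eqref{eq:orth2} hold and $F^+\neq0$. The vectors $\Re F^+$ and $\Im F^+$ are linearly independent, and $F^-$ is orthogonal to both. So $F^-$ is a complex multiple of a real vector, and $F^-\cdot F^-=0$ forces $F^-=0$. We conclude that all the products $F^+_i\overline{F^-_j}$ vanish almost everywhere. Both factors are of type $+$, so by Lemma~\ref{L.prod} the product of their holomorphic extensions vanishes on the connected set $\cT$. Thus either all the $F_i^+$ or all the $F_j^-$ are zero, and the theorem follows.

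\begin{proof}[Proof of Corollary~\ref{C.hel}]
We can assume that $F=F^+$. Since $\curl$ and $\Lambda$ are real operators, $\curl B=\Lambda B$. The magnetic helicity is then $\|\Lambda^{-1/2}B\|^2_{L^2}$, which is positive because $|B|=|E|$ is not identically zero. The same holds for $E$.

Suppose now that $F_0$ vanishes on an open set $V$. The harmonic function $G(x,s)=e^{-s\Lambda}F_0(x)$ extends analytically across $V\times\{0\}$ by odd reflection. There it satisfies $G=0$ and $\partial_sG=-\curl G=0$. Hence $G\equiv0$, which is a contradiction. Other times are handled by translation.
\end{proof}

\section{From null fields to complex surfaces: proof of Theorem~\ref{T.class}}\label{S.class}

\subsection{Cauchy surfaces}
We say that a closed complex surface $S\subset\PP^+$ is a \emph{Cauchy surface} if it is smooth and meets every positive line at exactly one point, transversally. For any smooth closed surface $S$, the incidence set
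\[
\mathcal I_S:=\{(X,Z)\in\cT\times S:Z\in\ell_X\}
\]
is a complex $4$-manifold. It is an open subset of an affine bundle over $S$, with non-empty convex fibers $A_Z$. The projection $\mathcal I_S\to\cT$ is proper, and it is a local biholomorphism at $(X,Z)$ exactly when $\ell_X$ is transverse to $S$ at $Z$.

If $S$ is a Cauchy surface, this projection is a biholomorphism. We then obtain a holomorphic surjective submersion
\[
\kappa:\cT\to S\,,\qquad \{\kappa(X)\}=S\cap\ell_X\,,
\]
with fibers $A_Z$. In particular $S$ is connected. Also, $\kappa|_\HH:\HH\to S$ is a diffeomorphism, because $S$ is a section of $\PP^+\to\HH$ transverse to the fibers.

The following lemma is a complex analogue of well-known facts about spacelike surfaces in anti-de Sitter space, cf.~\cite{BSch}. Closures are taken in $\CC\PP^3$.

\begin{lemma}\label{L.cauchy}
Every spacelike surface is a Cauchy surface. Conversely, a Cauchy surface $S$ satisfies exactly one of the following conditions:
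\begin{enumerate}
\item $S=Z_0^\perp\cap\PP^+$ for some point $Z_0$ with $\lan Z_0,Z_0\ran=0$;
\item $S$ is spacelike, and $\lan Z,Z'\ran\neq0$ for all $Z\in S$ and $Z'\in\overline S$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $S$ is spacelike, its tangent planes have signature $(1,2)$ and so they contain no positive line. Then $\mathcal I_S\to\cT$ is a proper local biholomorphism from a connected manifold to a convex domain. Hence it is bijective, and $S$ is a Cauchy surface.

Let now $S$ be a Cauchy surface. The line through two points of $S$ is never positive, so
\begin{equation}\label{eq:rcs}
|\lan Z,Z'\ran|^2\geq\lan Z,Z\ran\lan Z',Z'\ran>0\qquad\text{for }Z,Z'\in S\,.
\end{equation}
Suppose that some $Z_0\in\overline S$ is orthogonal to a point of $S$. Then $Z_0\notin S$, so $\lan Z_0,Z_0\ran=0$. The linear form $\lan\cdot,Z_0\ran$ is a limit of linear forms without zeros on $S$, and Hurwitz's theorem shows that it vanishes identically on $S$. The surface $Z_0^\perp\cap\PP^+$ is connected, being an affine line bundle over a disk, and thus (1) holds. Such a surface is not spacelike.

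It remains to prove that $S$ is spacelike when no point of $\overline S$ is orthogonal to a point of $S$. Fix $Z_*\in S$. Choose linear coordinates $(v,u)\in\CC^2\times\CC^2$ in which the Hermitian form is $|v|^2-|u|^2$ and $Z_*=(1,0,0,0)$. Then $v_1\neq0$ on $\overline S$. For $a\in\CC^2$ with $|a|<1$ the line $\{u=v_1a\}$ is positive. It meets $S$ at a point $(1,g(a),a)$, where $g$ is holomorphic. By~\eqref{eq:rcs} we have $|g(a)|\leq|a|$, so $|dg(0)|\leq1$.

If $|dg(0)|=1$, the Schwarz lemma gives a unit vector $e$ with $g(\zeta e)=\zeta$. The affine line $\{(1,\zeta,\zeta e):\zeta\in\CC\}$ lies in $\PP^+$ and has an open piece in $S$, so it is contained in $S$. Its point at infinity then belongs to $\overline S\cap\{v_1=0\}$, which is impossible. Therefore $|dg(0)|<1$. The tangent plane $\{v_2=dg(0)u\}$ has a normal vector $N$ with $\lan N,N\ran=1-|dg(0)|^2>0$, as required.
\end{proof}

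If $S$ is spacelike and $Z_*\in S$, the function
\begin{equation}\label{eq:exh}
\varrho(Z):=\frac{\lan Z,Z\ran}{|\lan Z,Z_*\ran|^2}
\end{equation}
is continuous on $\overline S$ and vanishes exactly on $\overline S\setminus S$. The Levi form of $-\log\varrho$ at $Z$, on a tangent vector represented by $V\perp Z$, is $-\lan V,V\ran/\lan Z,Z\ran$. It is positive when $V$ is tangent to $S$. Thus $-\log\varrho$ is a strictly plurisubharmonic exhaustion and $S$ is Stein. Since $S\cong\HH$, it is diffeomorphic to $\RR^4$.

\subsection{Holomorphic null solutions on the tube}
The next proposition is a global version of the theorems of Kerr and Robinson. Its main point is that the surface has no singularities, not even over the zeros of $F$.

\begin{proposition}\label{P.kerr}
The formula $\cF=\kappa^*\Omega$ defines a bijection between the holomorphic solutions $F\not\equiv0$ of~\eqref{eq:max} on $\cT$ with $F\cdot F=0$, and the pairs $(S,\Omega)$ formed by a Cauchy surface and a holomorphic $2$-form $\Omega\not\equiv0$ on it.
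\end{proposition}
\begin{proof}
Given $(S,\Omega)$, write $\kappa(X)=[X\pi,\pi]$. The form $\kappa^*\Omega$ is closed, and its kernel contains the matrices that annihilate $\pi$. So it is a multiple of $\theta_1\wedge\theta_2$, and by~\eqref{eq:theta} it defines a solution with $F\cdot F=0$. This solution determines $[\pi]$ on a dense set, and hence it determines $S$ and $\Omega$.

Conversely, let $F$ be given and put $\cT_*:=\{F\neq0\}$. On $\cT_*$ we write $F=\varphi\,m(\pi)$, and we work locally with $\pi=(1,Y)$. Then $\theta_j=dX_{j1}+Y\,dX_{j2}$, and the kernel of $\cF$ is spanned by the fields
\[
V_j:=\frac{\partial}{\partial X_{j2}}-Y\frac{\partial}{\partial X_{j1}}\,,\qquad j=1,2\,.
\]
The kernel of a closed form is involutive, and $[V_1,V_2]=(V_2Y)\partial_{X_{11}}-(V_1Y)\partial_{X_{21}}$. It follows that $V_1Y=V_2Y=0$, that is,
\begin{equation}\label{eq:eta}
dY=\eta_1\theta_1+\eta_2\theta_2
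\end{equation}
for some holomorphic functions $\eta_j$. The functions $\omega_j:=X_{j1}+YX_{j2}$ are annihilated by $V_1$ and $V_2$ too.

For a small column vector $\lambda\in\CC^2$, the time-one map of $\lambda_1V_1+\lambda_2V_2$ is
\[
\Psi_\lambda(X)=X+\lambda\,(-Y(X),1)\,,
\]
where the last term is a column times a row. This map preserves $\cF$, $Y$ and $\omega$. Since $\theta_j=d\omega_j-X_{j2}\,dY$, we have $\Psi_\lambda^*\theta_j=\theta_j-\lambda_jdY$. Hence $\Psi_\lambda^*(\theta_1\wedge\theta_2)=(1-\lambda\cdot\eta)\,\theta_1\wedge\theta_2$, and
\begin{equation}\label{eq:sachs}
\big(1-\lambda\cdot\eta(X)\big)\,F(\Psi_\lambda(X))=F(X)\,.
\end{equation}
This is a complex form of the classical law for the amplitude along a shear-free ray. By analytic continuation in $\lambda$, it holds on the whole convex set of those $\lambda$ for which $\Psi_\lambda(X)\in\cT$. On this set, therefore, $\lambda\cdot\eta(X)\neq1$, the field $F$ does not vanish, and $[\pi]$ is constant.

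Let $\delta(X)$ be the least eigenvalue of $\Im X$, and rotate so that $Y(X)=0$. Then $\Psi_\lambda(X)\in\cT$ whenever $|\lambda|<\delta(X)$, and so $|\eta(X)|\leq1/\delta(X)$. By~\eqref{eq:eta}, the derivative of $[\pi]:\cT_*\to\CC\PP^1$ is bounded near every point of $\cT$. The complement of $\cT_*$ is a proper analytic set, so segments with endpoints in $\cT_*$ can be pushed off it with an arbitrarily small change of length. Thus $[\pi]$ has a locally Lipschitz extension to $\cT$, which is holomorphic by Riemann's theorem.

We can now define $\kappa(X):=[X\pi(X),\pi(X)]$ on $\cT$, and $S:=\kappa(\cT)$. We have seen that $\kappa$ is constant on $A_{\kappa(X)}$ for $X\in\cT_*$, and by continuity the same is true for all $X\in\cT$. Consequently $S\cap\ell_X=\{\kappa(X)\}$ for every $X\in\cT$.

To see that $S$ is a Cauchy surface, take any $Z^0\in\PP^+$ and any $X^0\in A_{Z^0}$. After a rotation, the points near $Z^0$ can be written as $(\omega,(1,y))$. We use as coordinates $y$ and $a_j:=\omega_j-yX^0_{j2}$. Let $X(a)$ be the matrix whose first column is $a$ and whose second column is that of $X^0$. The point $(a,y)$ lies on $\ell_{X(a)}$, so it belongs to $S$ if and only if $[1:y]=[\pi(X(a))]$. Near $Z^0$, then, $S$ is either empty or the graph of a holomorphic function of $a$. Such a graph is transverse to $\ell_{X^0}$, on which $a$ is constant.

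Finally, the form $\cF$ is closed, and the connected fibers of the submersion $\kappa$ are tangent to its kernel. Hence $\cF=\kappa^*\Omega$ for a holomorphic $2$-form $\Omega$ on $S$.
\end{proof}

\subsection{Finite energy}
Let $F$ and $(S,\Omega)$ be as in Proposition~\ref{P.kerr}, and set $G(x,s):=F(x,-\I s)$. At a point of $\HH$ where $\pi=(1,0)$ we have
\begin{equation}\label{eq:cs}
\theta_1=dx_3+\I\,ds\,,\qquad\theta_2=dx_1+\I\,dx_2\,,\qquad|m(\pi)|^2=2\,.
\end{equation}
So $\Omega\wedge\overline\Omega$ corresponds to the measure $2|G|^2dx\,ds$ under the diffeomorphism $\kappa|_\HH$, and
\begin{equation}\label{eq:mass}
\int_{S\cap\{\tau<s\}}\Omega\wedge\overline\Omega=2\int_0^s\|G(\cdot,s')\|_{L^2}^2\,ds'\,.
\end{equation}

Let $F$ be a null field of positive helicity. By Lemma~\ref{L.prod}, its holomorphic extension satisfies $F\cdot F=0$ on $\cT$, so it comes from a pair $(S,\Omega)$. Here $G=e^{-s\Lambda}F_0$, and~\eqref{eq:mass} gives
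\[
\cE(\Omega)=\tfrac12\|F_0\|^2_{L^2}\,,\qquad\int_S\Omega\wedge\overline\Omega=\|\Lambda^{-1/2}F_0\|^2_{L^2}\,.
\]
These are the energy and the sum of the two helicities.

We must exclude case (1) of Lemma~\ref{L.cauchy}. In that case, take $Z\in S$ and a basis $Z_0,Z,Z'$ of $Z_0^\perp$. The map $(a,\zeta)\mapsto[Z+aZ'+\zeta Z_0]$ is a chart of $S$ for $|a|$ small and $\zeta\in\CC$. The Hermitian norm of this vector does not depend on $\zeta$. Its $\pi$-component is either independent of $\zeta$ and nonzero, or tends to infinity with $\zeta$. Hence $\tau$ is bounded for $|\zeta|>R$, with $R$ large. If $\Omega=f\,da\wedge d\zeta$, the finiteness of~\eqref{eq:energy} shows that for almost every $a$ the entire function $f(a,\cdot)$ is square integrable outside a disk. Then $\Omega\equiv0$, a contradiction. We conclude that $S$ is spacelike.

Conversely, let $S$ be spacelike and $0<\cE(\Omega)<\infty$. Maxwell's equations give $\partial_sG=-\curl G$ and $\Div G=0$, so $G$ is harmonic. Integrating the mean value inequality in $x$, and using~\eqref{eq:mass}, we get
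\[
\|G(\cdot,s)\|_{L^2}^2\leq\frac Cs\int_0^{2s}\|G(\cdot,s')\|^2_{L^2}\,ds'\leq4C\,\cE(\Omega)\,.
\]
A harmonic function on the half-space with uniformly bounded $L^2$ norms on horizontal slices is the Poisson integral of an $L^2$ function~\cite[Chapter~II]{SW}. Thus $G=e^{-s\Lambda}F_0$, and the equations for $G$ become $\curl F_0=\Lambda F_0$ and $\Div F_0=0$. The holomorphic extension of $e^{-\I t\Lambda}F_0$ agrees with $F$ on $\HH$, hence on $\cT$. Since $F(\cdot,t-\I s)\to e^{-\I t\Lambda}F_0$ in $L^2$ as $s\to0$, this boundary value is a null field of positive helicity. This establishes the bijection.

\subsection{Holomorphic potentials}\label{SS.pot}
It remains to write $\Omega=d\alpha\wedge d\beta$. As $s\to\infty$, the points $\kappa(\I s)=[\I s\pi,\pi]$ accumulate at some point $[\omega^0,0]\in\overline S$. After a rotation, $\omega^0=(1,0)$. Lemma~\ref{L.cauchy} then says that $\pi_1\neq0$ on $S$. So we can normalize $\pi=(1,Y)$ everywhere, and define a holomorphic function on $S$ by
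\begin{equation}\label{eq:alpha}
\alpha:=\omega_2-\I Y=X_{21}+(X_{22}-\I)Y\,.
\end{equation}
We use the same letter for a function on $S$ and for its pullback to $\cT$.

Consider the convex three-dimensional domain $\cX:=\{X\in\cT:X_{22}=\I\}$. On it we have $\alpha=X_{21}$ and $\theta_2=d\alpha$. It meets every fiber of $\kappa$. Indeed, given $Z=(\omega,(1,Y))\in S$, the matrix with
\[
X_{22}=\I\,,\quad X_{21}=\alpha\,,\quad X_{12}=\bar\alpha-2\I\bar Y\,,\quad X_{11}=\omega_1-YX_{12}
\]
satisfies $X\pi=\omega$ and $\det\Im X=\lan Z,Z\ran>0$. Therefore $\kappa|_\cX$ is a surjective submersion, whose fibers are convex and tangent to $V_1$.

The form $\cF|_\cX=\varphi\,\theta_1\wedge d\alpha$ is closed, so $-\varphi\theta_1$ is closed on each convex slice $\{\alpha=\text{const}\}$. Cover $\alpha(\cX)\subset\CC$ by small disks, over each of which all the slices contain a point with the same coordinates $(X_{11},X_{12})$. Integrating $-\varphi\theta_1$ along segments from that point, we obtain holomorphic functions $\beta_j$ with $\cF|_\cX=d\alpha\wedge d\beta_j$. The differences $\beta_i-\beta_j$ depend only on $\alpha$. Since the additive Cousin problem is solvable on plane domains, we can correct the $\beta_j$ by functions of $\alpha$ to get a single function $\beta$ on $\cX$ with $\cF|_\cX=d\alpha\wedge d\beta$. Contracting with $V_1$ gives $V_1\beta=0$. Hence $\beta$ descends to $S$ and $\Omega=d\alpha\wedge d\beta$, which completes the proof of Theorem~\ref{T.class}.

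\section{Contact structures and global Bateman variables: proof of Theorem~\ref{T.contact}}\label{S.contact}

By Theorem~\ref{T.hel} and the reflection~\eqref{eq:refl}, we can assume that $F$ has positive helicity. The function $F(x,t-\I s)$ is smooth for $(x,t)\in\RR^{3+1}$ and $s\geq0$. Near $U$, so are $[\pi]$ and $\eta$, and Equation~\eqref{eq:eta} remains valid at $s=0$. Notice also that
\begin{equation}\label{eq:decay}
\sup_{x\in\RR^3}|F(x,t)|\to0\qquad\text{as }|t|\to\infty\,.
\end{equation}
This is the usual dispersive decay when $\widehat{F_0}\in C_c^\infty(\RR^3\setminus\{0\})$, and it extends to $\widehat{F_0}\in L^1$ by density.

\subsection{The twist does not vanish}
Let $\Pi=\frac12(1-n\cdot\sigma)$ be the orthogonal projection onto $\pi^\perp$, and set
\[
\rho:=\frac{\eta_2-\bar Y\eta_1}{1+|Y|^2}\,.
\]
Choosing $\lambda=r(-\bar Y,1)^T/(1+|Y|^2)$ in~\eqref{eq:sachs}, we obtain
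\begin{equation}\label{eq:ray}
\big(1-r\rho(X)\big)F\big(X+r\Pi(X)\big)=F(X)\qquad\text{for }X\in\cT_*,\ \Im r\geq0\,.
\end{equation}
In particular $\rho$ is invariant under rotations. Moreover $\Im\rho\geq0$, since otherwise we could take $r=1/\rho$.

Letting $s\to0$, we see that $\Im\rho\geq0$ on $U$, and that~\eqref{eq:ray} holds for $X\in U$ and $r\in\RR$. In this case $X+r\Pi$ is the light ray through $X$ in the direction $n$. If $\rho(X)$ were real and nonzero, taking $r=1/\rho$ would give $F(X)=0$. If it were zero, $F$ would be a nonzero constant along the ray, against~\eqref{eq:decay}. Hence
\begin{equation}\label{eq:twist}
\Im\rho>0\quad\text{on }U\,.
\end{equation}
At a point where $Y=0$ we have $\partial_{x_1}Y=\rho$, $\partial_{x_2}Y=\I\rho$, and $n=(2\Re Y,2\Im Y,1)$ to first order. So $n\cdot\curl n=4\Im\rho>0$. This shows that $\xi:=n^\perp=\operatorname{span}(E,B)$ is a contact structure.

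\subsection{Tightness}
By translation it is enough to consider the slice $U_0$ at $t=0$. We identify $S$ with $\HH$, so that $\theta_1$ and $\theta_2$ span the $(1,0)$-forms. This complex structure extends smoothly to the boundary piece $U_0\times\{0\}$. By~\eqref{eq:cs}, the complex tangencies of that piece are the planes $\xi$.

The function~\eqref{eq:exh} is $\varrho=s|\pi|^2/|\lan Z,Z_*\ran|^2$, with $Z=(X\pi,\pi)$. The denominator does not vanish on $U_0\times\{0\}$, by Lemma~\ref{L.cauchy}. Thus $\varrho$ is smooth up to $U_0\times\{0\}$, and $\partial_s\varrho>0$ there. Let $Q$ be a relatively compact open subset of $U_0$. For small $c>0$, a piece of the level set $\{\varrho=c\}$ is a graph over $Q$, and its complex tangencies converge smoothly to $\xi$ as $c\to0$.

If $c$ is a regular value, $\{\varrho\geq c\}$ is a compact Stein domain. The contact structure on the boundary of such a domain is tight, by the theorem of Gromov and Eliashberg~\cite[Section~6.5]{Geiges}. On the other hand, Gray's argument shows that an overtwisted disk of $\xi$ in $Q$ would persist for all nearby contact structures. Therefore $\xi$ is tight, which proves part (1).

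\subsection{Bateman variables on real spacetime}
We show that the functions $\alpha,\beta$ of Section~\ref{SS.pot} extend smoothly to $U$. Fix $X\in U$. Since $\rho\neq0$, the map $x\mapsto[\pi(x,t)]$ has rank two at $X$. By the implicit function theorem, $[\pi]$ takes the value $[\pi(X)]$ also at nearby points with $s>0$. As $\pi_1\neq0$ on $\cT$, we get $\pi_1(X)\neq0$. So $Y$ and $\alpha$ are smooth up to $s=0$ near $X$.

From~\eqref{eq:alpha} we have $d\alpha=\theta_2+(X_{22}-\I)dY$. The form $\theta$ maps the real plane $n^\perp$ bijectively onto $\pi^\perp$. On the vector whose image is $c\,(-\bar Y,1)$, the value of $d\alpha$ is
\[
c\,\big[1+(X_{22}-\I)(1+|Y|^2)\rho\big]\,.
\]
The bracket is not zero, because $X_{22}$ is real and $\Im(1/\rho)<0$ by~\eqref{eq:twist}. Hence the spatial differential of $\alpha$ is onto $\CC$. We can then find a real vector field $T=\partial_s+b\cdot\nabla$, smooth up to $s=0$ near $X$, such that $T\alpha=0$.

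For $s>0$ we have $\iota_T\cF=-(T\beta)\,d\alpha$, so $T\beta$ is smooth up to $s=0$. Integrating along $T$ from a slice $s=s_0$, with $s_0>0$ small, we conclude that $\beta$ is also smooth up to $s=0$. By continuity $\cF=d\alpha\wedge d\beta$ on $U$. This identity contains both $F=\nabla\alpha\times\nabla\beta$ and Equation~\eqref{eq:bat}, and the theorem is proved.

\section{New Bateman variables and Seifert fibrations: proof of Theorem~\ref{T.seifert}}\label{S.seifert}

\subsection{A family of spacelike surfaces}\label{SS.fam}
In the coordinates $v=\frac12(\omega+\I\pi)$, $u=\frac12(\omega-\I\pi)$ we have $\lan Z,Z\ran=|v|^2-|u|^2$. The line $\ell_X$ becomes $\{u=Av\}$, where
\[
A=(a_{ij}):=(X-\I)(X+\I)^{-1}=1-2\I(X+\I)^{-1}\,.
\]
This matrix has norm less than one on $\cT$, and it is unitary on $\RR^{3+1}$. Its entries are
\[
a_{11}=\frac{|x|^2-t^2-1-2\I x_3}{|x|^2-(t-\I)^2}\,,\quad a_{21}=\frac{-2\I(x_1+\I x_2)}{|x|^2-(t-\I)^2}\,,\quad a_{12}=-\I\beta_0\,,\quad a_{22}=\alpha_0\,.
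\]

Let $\gamma$ be holomorphic near the closed ball $\mathcal B:=\{|w|\leq\sqrt2\}\subset\CC^2$, with $|\gamma|<1$ on $\mathcal B$. We define
\[
D_\gamma:=\{w\in\mathcal B:|w|^2<1+|\gamma(w)|^2\}\,,\qquad S_\gamma:=\{v=(\gamma(w),1),\ u=w:\ w\in D_\gamma\}\,.
\]
The set $D_\gamma$ is open and relatively compact in the interior of $\mathcal B$, and $S_\gamma$ is a closed surface in $\PP^+$. If $\|A\|\leq1$, Rouch\'e's theorem shows that the equation
\begin{equation}\label{eq:root}
g=\gamma(a_{11}g+a_{12},\,a_{21}g+a_{22})
\end{equation}
has exactly one root in the unit disk, and that this root is simple. It is therefore a holomorphic function of $A$ near $\{\|A\|\leq1\}$, and so are
\begin{equation}\label{eq:w}
w_1:=a_{11}g+a_{12}\,,\qquad w_2:=a_{21}g+a_{22}\,.
\end{equation}
For $\|A\|<1$ this says that $S_\gamma$ is a Cauchy surface, and that $w$ is the coordinate of $\kappa(X)$. Being bounded in an affine chart, $S_\gamma$ contains no affine line, so it is spacelike by Lemma~\ref{L.cauchy}.

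\begin{lemma}\label{L.ex}
The functions $(w_1,w_2)$ are real-analytic Bateman variables on $\RR^{3+1}$. If $h$ is holomorphic and has no zeros near $\overline{D_\gamma}$, then
\begin{equation}\label{eq:ex}
F=h(w_1,w_2)\,\nabla w_1\times\nabla w_2
\end{equation}
is a null field without zeros, of positive helicity, with surface $S_\gamma$. It is proportional to $m(\pi)$, where $\pi=2(X+\I)^{-1}v$ and $v=(g,1)$.
\end{lemma}
\begin{proof}
Differentiating $w=A\,(\gamma(w),1)^T$ we find
\[
(1-Ae_1\,d\gamma)\,dw=(dA)v=\I(X+\I)^{-1}\theta\,,
\]
where $e_1=(1,0)^T$ and $d\gamma$ is regarded as a row vector. The matrix on the left is invertible because the root of~\eqref{eq:root} is simple. So $dw_1\wedge dw_2$ is a non-vanishing multiple of $\theta_1\wedge\theta_2$, on $\cT$ and on $\RR^{3+1}$. On $\HH$ we have $\|(X+\I)^{-1}\|^{-2}=|x|^2+(1+s)^2$, and hence $|F|\leq C(|x|^2+(1+s)^2)^{-2}$. By~\eqref{eq:mass} the form $h\,dw_1\wedge dw_2$ has finite energy, and Theorem~\ref{T.class} applies.
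\end{proof}

For $\gamma=0$, the domain $D_\gamma$ is the unit ball and $w=(-\I\beta_0,\alpha_0)$. This is the Hopf type.

\subsection{The Poynting lines}
At $t=0$ we have $(\alpha_0,\beta_0)(-x)=(\bar\alpha_0,-\beta_0)(x)$. So the reflection~\eqref{eq:refl} exchanges $\cS_{p,q}$ and $\cS_{-p,q}$. It also replaces a link by its mirror image, and a pair of Bateman variables by $(\bar\alpha,\bar\beta)(-x,t)$. We may thus assume that $p>0$. We take
\[
\gamma(w):=\varepsilon w_1w_2\,,\qquad\varepsilon:=\frac{q-p}{q+p}\in(-1,1)\,,
\]
which satisfies $|\gamma|\leq|\varepsilon|<1$ on $\mathcal B$. Equation~\eqref{eq:root} becomes
\[
\varepsilon a_{11}a_{21}\,g^2-\big(1-\varepsilon(a_{11}a_{22}+a_{12}a_{21})\big)g+\varepsilon a_{12}a_{22}=0\,,
\]
and the Bateman variables of the theorem are the functions~\eqref{eq:w}.

The choice is suggested by two known facts: the orbits of a Killing field form a conformal foliation, and conformal foliations come from surfaces in twistor space~\cite{BE}. Quadrics in twistor space were studied in~\cite{SV}, in connection with orthogonal complex structures. We give a direct verification.

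At $t=0$, the map $x\mapsto A$ identifies $\RR^3\cup\{\infty\}$ with $SU(2)$. For $\psi\in\CC^2\setminus\{0\}$, let $R_\psi$ be the Hermitian matrix that equals $1$ on $\psi$ and $-1$ on $\psi^\perp$. By~\eqref{eq:theta} we have $n\cdot\sigma=R_\pi$. Since $X^2=|x|^2$, the matrix $X+\I$ is a multiple of a unitary matrix. The derivative of $A$ along $n$ then satisfies
\[
A^{-1}\partial_nA=\frac{2\I}{1+|x|^2}\,(X+\I)R_\pi(X+\I)^{-1}=\frac{2\I}{1+|x|^2}\,R_v\,.
\]
We compare this with the generator $K$ of the flow
\[
A\longmapsto e^{-\I\varepsilon\vartheta\sigma_3}A\,e^{\I\vartheta\sigma_3}\,.
\]
We have $A^{-1}K=\I M$, where $M:=\sigma_3-\varepsilon A^{-1}\sigma_3A$ is Hermitian and traceless. It is not zero because $|\varepsilon|<1$. Using $\det A=1$ and $u=Av$, we compute
\[
\det(v,Mv)=\det(v,\sigma_3v)-\varepsilon\det(u,\sigma_3u)=-2(v_1v_2-\varepsilon u_1u_2)=0\,.
\]
So $v$ is an eigenvector of $M$, and $M$ is a nonzero real multiple of $R_v$. Hence $n$ is parallel to $K$. The flow of $K$ acts on the second column of $A$ by
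\[
(\alpha_0,\beta_0)\longmapsto\big(e^{-\I(1-\varepsilon)\vartheta}\alpha_0,\ e^{-\I(1+\varepsilon)\vartheta}\beta_0\big)\,,
\]
and $(1-\varepsilon)/(1+\varepsilon)=p/q$. Its orbits are therefore the leaves of $\cS_{p,q}$. This proves (1) and (2) for every $h$ without zeros.

\subsection{Knotted field lines}
We now choose $h$ by the interpolation method of~\cite{Bode,BPS}, applied on $D:=D_\gamma$ instead of the ball. It rests on the following theorem of Burns and Stout~\cite{BuSt}. Let $D\subset\CC^2$ be a bounded strictly pseudoconvex domain with smooth boundary, and let $L\subset\partial D$ be a real-analytic link tangent to the complex tangencies of $\partial D$. Then every real-analytic function on $L$ is the restriction of a function holomorphic near $\overline D$.

For $\varepsilon=0$ our domain is the ball. Otherwise, it is the part of the polydisk $\{|\varepsilon w_j|<1\}$ where
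\[
-\log(1-\varepsilon^2|w_1|^2)-\log(1-\varepsilon^2|w_2|^2)<-\log(1-\varepsilon^2)\,.
\]
So it is strictly convex with real-analytic boundary. The change of variables $z_j:=w_j(1-\varepsilon^2|w_j|^2)^{-1/2}$ maps $\partial D$ to the star-shaped hypersurface
\[
|z_1|^2+|z_2|^2+\varepsilon^2|z_1z_2|^2=(1-\varepsilon^2)^{-1}\,.
\]
It maps the complex tangencies $\xi_D$ of $\partial D$ to the kernel of $\Im(\bar z_1dz_1+\bar z_2dz_2)$. Composing with the radial projection, we get a real-analytic contactomorphism from $(\partial D,\xi_D)$ to the standard $\Sph^3$.

Furthermore, $A\mapsto w$ is a real-analytic diffeomorphism from $SU(2)$ onto $\partial D$. Its inverse sends $w$ to the unique element of $SU(2)$ that maps $(\gamma(w),1)$ to $w$. We use it to identify $\RR^3\cup\{\infty\}$, at $t=0$, with $\partial D$.

Fix a real-analytic volume form $\mu$ on $\partial D$, and define the complex vector field $\mathbb L$ by $\iota_{\mathbb L}\mu=dw_1\wedge dw_2|_{\partial D}$. It spans $T^{0,1}\partial D$, so $\Re\mathbb L$ and $\Im\mathbb L$ form a global frame of $\xi_D$. Under our identification, the field~\eqref{eq:ex} at $t=0$ is $h\,\mathbb L$ up to a non-vanishing real factor.

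Every link type in the standard $\Sph^3$ has a Legendrian representative whose components have zero rotation number~\cite[Section~2.7]{Etnyre}. It can be taken real-analytic~\cite{Rud1,Rud2}, and disjoint from any given point. So we can assume that $L\subset\partial D\setminus\{\infty\}$ has all these properties. Let $T$ be a non-vanishing real-analytic tangent field on $L$. The equations
\[
\Re(h_L\mathbb L)=T\ \text{ on }L_E\,,\qquad\Im(h_L\mathbb L)=T\ \text{ on }L_B
\]
determine a real-analytic function $h_L:L\to\CC\setminus\{0\}$. Up to sign, its winding numbers are the rotation numbers of the components. They vanish, so $h_L$ has a real-analytic logarithm. The theorem of Burns and Stout extends this logarithm to a holomorphic function $f$ near $\overline D$, and we set $h:=e^f$.

For this choice of $h$, the components of $L_E$ and $L_B$ are closed electric and magnetic lines at $t=0$. The field has no zeros, so by Section~\ref{S.hel} the flow of $n$ is the isotopy $x\mapsto x+tn(x,0)$ of $\RR^3$. This flow preserves the fields $E/W$ and $B/W$~\cite[Section~2]{KPSI}. Statement (3) follows, and the proof of Theorem~\ref{T.seifert} is complete.

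\section{Final remarks on the fields of Hopf type}\label{S.final}

\begin{proof}[Proof of Proposition~\ref{P.hopf}]
A field of Hopf type has a rational direction, because $\alpha_0$ and $\beta_0$ are rational and this property is preserved by Poincar\'e transformations and dilations.

If $[F]$ is rational, then so is $\kappa$. The Zariski closure $\widehat S$ of $S$ is then an irreducible algebraic surface. The variety $\{(X,Z)\in\CC^4\times\widehat S:Z\in\ell_X\}$ is a bundle of affine planes over $\widehat S\setminus\{\pi=0\}$, so it is irreducible of dimension four. It contains the graph of $\kappa$, which is therefore Zariski dense in it. Hence a generic line meets $\widehat S$ at one point only, and $\widehat S$ is a plane.

Suppose now that $S$ lies in a plane. Then $S=N^\perp\cap\PP^+$ with $N\in\PP^+$. Translations, dilations and rotations act linearly on $\CC^4$ and preserve the Hermitian form. They are transitive on $\PP^+$, since $N$ lies on a line $\ell_{x\cdot\sigma+\I s}$ that can be moved to $\ell_\I$, and rotations are transitive on $\ell_\I$. So we may assume that $S=S_0$. Then $\Omega$ is a holomorphic $2$-form on the unit ball and $F$ is of Hopf type.

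For the last claim we use the surfaces of Section~\ref{SS.fam}. Different functions $\gamma$ give different surfaces, and $S_\gamma$ is planar only if $\gamma$ is affine. Lemma~\ref{L.ex} with $h=1$ provides the required fields.
\end{proof}

In particular, every rational null field that is regular on $\RR^{3+1}$ is of Hopf type. This includes the null fields of fixed spin studied in~\cite{KL}, and any null field that is a finite sum of harmonics of different spins. It also explains why a square root has to appear in the Bateman variables of Theorem~\ref{T.seifert} when $|p|\neq q$.

We close with three comments on the scope of the results. First, the $C^1$ hypothesis in Theorem~\ref{T.hel} is used only to transport the energy along rays, and we do not know whether the theorem holds for null fields that are merely square integrable. Second, Theorem~\ref{T.class} does not assert that every spacelike surface carries a nonzero form of finite energy. Third, as in Bode's problem, the statement on the Poynting lines in Theorem~\ref{T.seifert} refers to $t=0$, whereas the electric and magnetic links persist for all times.

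\end{document}
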